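# Singular Values of the Attenuated Photoacoustic Operator in Heterogeneous Media: A Weyl Law and Its Regularity Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the singular values $s_n$ of the photoacoustic operator in a medium with variable sound speed whose attenuation grows like $\alpha(x)|\omega|^\beta$, $0<\beta<1$. If the coefficients are of Gevrey order less than $1/\beta$, then $\log(1/s_n)\sim Cn^{\beta/3}$, where $C$ is given explicitly by integrals of $\alpha$ along sound rays. Caustics, trapped rays and non-convex domains are allowed. We also obtain the exact resolution limit at almost every position and direction. The Gevrey order $1/\beta$ is a true threshold: in every larger Gevrey class, an arbitrarily small perturbation of a constant sound speed can act as a mirror and violate the law.

## 1. Introduction

Photoacoustic imaging seeks to recover an absorption density $h$ from the pressure wave $p$ that it emits. Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $h\in L^2(D)$, where $D\neq\emptyset$ is open, $\overline D\subset\Omega$, and $\partial D$ is a null set. In a homogeneous lossless medium,
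$$\partial_{tt}p-\Delta p=\delta_0'(t)h(x),\qquad p=0\ \text{ for }t<0,$$
and one measures $p$ on $\partial\Omega$. In an attenuating, heterogeneous medium, the inverse Fourier transform $\check p$ with respect to time solves instead
$$-\Delta\check p-\kappa^2(\omega,x)\check p=-\frac{i\omega}{\sqrt{2\pi}}\,h .$$
We consider media in which, for $\omega\to+\infty$,
$$\operatorname{Re}\kappa(\omega,x)\sim\frac{\omega}{c(x)},\qquad \operatorname{Im}\kappa(\omega,x)\sim\alpha(x)\,\omega^\beta,\qquad 0<\beta<1 .$$
Our object is the integrated photoacoustic operator $\mathcal P$, which maps $h$ to $\check p/(-i\omega)$ on $\mathbb R\times\partial\Omega$.

Elbau, Scherzer and Shi [7] introduced this operator for homogeneous media. For weak attenuation they showed $s_n\asymp n^{-1/3}$, the rate found by Palamodov [16] without attenuation. For strong attenuation they proved an exponential upper bound, with no lower bound. In heterogeneous media, the lossless problem was analysed by Stefanov and Uhlmann [17]. Acosta and Palacios [1] treated fractional damping of order below one, for which the inversion can still be stable. Koch, Rüland and Salo [11] give general upper bounds for the singular values of smoothing operators. To our knowledge, no asymptotic formula was available for strongly attenuating heterogeneous media.

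Let $A(x,\theta)$ be the integral of $\alpha$ along the sound ray from $x$ to $\partial\Omega$, taken in whichever of the directions $\pm\theta$ gives the smaller value. For coefficients of Gevrey order less than $1/\beta$, we prove in Theorem 5.4 that
$$\lim_{n\to\infty}\frac{\log(1/s_n)}{n^{\beta/3}}=\Big(\frac{24\pi^3}{I}\Big)^{\beta/3},\qquad I=\int_D\int_{S^2}\frac{d\theta\,dx}{c(x)^3A(x,\theta)^{3/\beta}} .\tag{1.1}$$
The same theorem identifies what the data contain. At a small noise level $\delta$, a wave packet at $x$ with wave vector $k$ can be recovered if
$$(c(x)|k|)^\beta A(x,k/|k|)<\log(1/\delta),$$
and it cannot be recovered by any method if the opposite inequality holds. This is a rigorous heterogeneous version of the cut-off frequency used in the applied literature [3, 6].

One might expect (1.1) to hold for all smooth media. Theorem 5.5 shows that it fails in every Gevrey class of order greater than $1/\beta$. Reflections that are smaller than any power of the wavelength can still exceed the attenuated direct wave, and they then increase the number of recoverable modes to leading order.

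The proof counts phase space cells in the manner of Landau [13] and Daubechies [5]. We use exponential weights for the FBI transform, following Martinez [14] and Jung [10], and the decomposition into phase space translations of Hitrik, Lascar, Sjöstrand and Zerzeri [8]. A maximum principle, modelled on viscosity solutions [4], gives the exact decay along rays without a parametrix. The main step is Proposition 5.3, which transfers exponential smallness from the wave back to the source, although the equation has memory and cannot be run backwards in time. The data are always given on the whole boundary and for all times. We do not decide the borderline Gevrey order $1/\beta$.

## 2. The Attenuated Wave Equation in a Heterogeneous Medium

Throughout, $\|\cdot\|$ is an $L^2$ norm or the corresponding operator norm, and $C$ denotes varying positive constants.

For $0<\nu<1$, let $\mathcal W_\nu(\mathbb R^d)$ be the Banach algebra of functions
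$$a(x)=\int e^{ik\cdot x}\,d\mathsf m(k),\qquad \|a\|_\nu=\int e^{|k|^\nu}d|\mathsf m|(k)<\infty ,$$
where $\mathsf m$ is a complex measure. Its elements are of Gevrey order $1/\nu$. It contains the constants and all compactly supported functions of Gevrey order less than $1/\nu$ [9, Lemma 12.7.4]. We call the latter *Gevrey cut-offs*.

If $\chi$ is a Gevrey cut-off and $F$ is holomorphic on a fixed complex neighbourhood of its support, Cauchy's estimates give $\|\chi F\|_\nu\le C\sup|F|$. The same holds, in the joint variables, if $F$ takes values in $\mathcal W_\nu$.

**Definition 2.1.** A function $\kappa^2:\mathbb R\times\mathbb R^3\to\mathbb C$ is a *medium of exponent $\beta\in(0,1)$ and regularity $\nu$* if the following conditions hold.

1. The map $\omega\mapsto\kappa^2(\omega,\cdot)\in\mathcal W_\nu(\mathbb R^3)$ is continuous, $\kappa^2(-\omega,x)=\overline{\kappa^2(\omega,x)}$, and $\inf_x\operatorname{Im}\kappa^2(\omega,x)>0$ for $\omega>0$.
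2. This map extends holomorphically to a sector $\{|z|>R,\ |\arg z|<\vartheta\}$, in which
$$\kappa^2(z,\cdot)=c^{-2}z^2+b\,z^{1+\beta}+o(|z|^{1+\beta})\quad\text{in }\mathcal W_\nu .$$
Here $c^{-2},b\in\mathcal W_\nu$, and both $c^{-2}$ and $\alpha:=\frac c2\operatorname{Im}b$ are bounded below by positive constants.
3. Either $\operatorname{Re}\kappa^2\le C\operatorname{Im}\kappa^2$ for $0<\omega\le1$, or $\kappa^2$ vanishes at $\omega=0$ and is independent of $x$ outside a fixed ball.

### 2.1. Solution of the Equation

We write $R(\omega)=(-\Delta-\kappa^2(\omega,\cdot))^{-1}$ for $\omega\ne0$. Note that $R(\omega)^*=R(-\omega)$.

**Lemma 2.2.** *For a medium of any regularity, the following hold.*

1. *$\|\varphi R(\omega)\varphi\|_{H^{-1}\to H^1}\le C(1+|\omega|)^C$ for every $\varphi\in C_c^\infty(\mathbb R^3)$. For $|\omega|\ge1$ the cut-offs may be omitted.*
2. *$\|R(\omega)h\|_{L^2(\partial\Omega)}\le Ce^{-|\omega|^\beta/C}\|h\|$ for $h\in L^2(D)$.*
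3. *$\|R(\omega)h\|_{L^2(\mathbb R^3\setminus\Omega)}\le C|\omega|^C\|R(\omega)h\|_{L^2(\partial\Omega)}$ for $h\in L^2(D)$ and $|\omega|\ge1$.*

*Proof.* (1) The imaginary part of the form $\int|\nabla u|^2-\kappa^2|u|^2$ controls $\|u\|^2$, and the real part then controls $\|\nabla u\|^2$. By the Lax–Milgram lemma, $R(\omega)$ exists, and the bound holds for $\omega$ away from zero.

Near zero, the first alternative in condition 3 shows that the form controls $\|\nabla u\|^2$ uniformly, and Hardy's inequality gives the claim. Under the second alternative, $\kappa^2$ is a small, compactly supported perturbation of a constant $\kappa_\infty^2(\omega)$. The kernel $e^{i\kappa_\infty|x|}/(4\pi|x|)$ satisfies the local bound uniformly, and a Neumann series applies.

(2) By (1), we may assume that $|\omega|$ is large. Put $\Phi=\eta|\omega|^\beta\min\{\operatorname{dist}(x,D),1\}$ and $v=e^\Phi R(\omega)h$. Then
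$$\int|\nabla v|^2-|\nabla\Phi|^2|v|^2-\kappa^2|v|^2+2i\operatorname{Im}(\bar v\,\nabla\Phi\cdot\nabla v)\,dx=\langle h,v\rangle .$$
The real part gives $\|\nabla v\|\le C|\omega|\|v\|+\|h\|$. The imaginary part gives $|\omega|^{1+\beta}\|v\|\le C\eta|\omega|^\beta\|\nabla v\|+C\|h\|$. For small $\eta$ we obtain $\|v\|_{H^1}\le C\|h\|$, and the claim follows by taking the trace.

(3) For $g\in L^2(\mathbb R^3\setminus\Omega)$, solve $-\Delta w-\kappa^2w=g$ in $H^1_0(\mathbb R^3\setminus\overline\Omega)$. As in (1), $\|w\|_{H^1}+\|\Delta w\|\le C|\omega|^C\|g\|$. By a theorem of Nečas [15, Theorem 4.24], the left side bounds the $L^2(\partial\Omega)$ norm of the normal derivative of $w$. Green's formula expresses $\int gR(\omega)h$ as the boundary integral of $R(\omega)h$ against this normal derivative. □

### 2.2. Attenuation Along Rays

A *ray* is a geodesic of the metric $c^{-2}dx^2$. For $x\in\Omega$ and $\theta\in S^2$, follow the ray from $x$ in direction $\theta$ until it first meets $\partial\Omega$. Let $A_+(x,\theta)$ be the integral of $\alpha$ along this segment with respect to Euclidean arc length. If the ray never meets $\partial\Omega$, we put $A_+=\infty$. Define
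$$A(x,\theta)=\min_\pm A_+(x,\pm\theta),\qquad L(x,\xi)=(c(x)|\xi|)^\beta A(x,\xi/|\xi|),\qquad L(x,0)=0 .$$
We define $A^\circ\geq A$ and $L^\circ\geq L$ in the same way, but integrate until the ray first enters $\mathbb R^3\setminus\overline\Omega$.

**Lemma 2.3.** *The function $L$ is lower semicontinuous, and $L=L^\circ$ almost everywhere. The integral $I$ in (1.1) satisfies $0<I<\infty$. The sets $\{x\in D,\ L<1\}$ and $\{x\in\overline D,\ L\le1\}$ both have volume $I/3$, and the second is compact.*

*Proof.* Since $\inf\alpha>0$, a bound on $A_+$ bounds the length of the segment. Continuity of the geodesic flow therefore gives lower semicontinuity. Moreover, $A$ is bounded below over $\overline D$, which gives compactness and $I<\infty$. The volumes are computed in polar coordinates.

By Rademacher's theorem, the pairs $(y,\theta)\in\partial\Omega\times S^2$ at which there is no tangent plane, or $\theta$ is tangent, form a null set. The geodesic flow is a locally Lipschitz map $\partial\Omega\times S^2\times\mathbb R\to\mathbb R^3\times S^2$, so the rays through such pairs form a null set. Every other ray that hits $\partial\Omega$ enters the exterior at once. Thus $A=A^\circ$ almost everywhere.

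By the Hopf–Rinow theorem, some ray from $D$ reaches the exterior. All nearby rays do so as well, whence $I>0$. □

## 3. Examples of Attenuation Models

Let $c$ and $a$ be positive functions, constant outside a ball and of Gevrey order less than $1/\beta$. The three strongly attenuating models with finite propagation speed in [7, 12] then have the following heterogeneous versions.

| Model | Coefficient | $\alpha$ |
|---|---|---|
| Power law | $\kappa=\omega/c+ia(-i\omega)^\beta$ | $a\cos\frac{\pi\beta}2$ |
| Modified Szabo | $\kappa^2=\omega^2/c^2-a(-i\omega)^{1+\beta}$ | $\frac12ac\cos\frac{\pi\beta}2$ |
| Kowar–Scherzer–Bonnefond | $\kappa=\frac\omega c\big(1+a(1+(-it_*\omega)^\gamma)^{-1/2}\big)$ | $\frac ac\,t_*^{-\gamma/2}\sin\frac{\pi\gamma}4$ |

In the last line, $t_*>0$, $0<\gamma<1$ and $\beta=1-\gamma/2$. The second line is the equation $c^{-2}\partial_{tt}p+a\,\partial_t^{1+\beta}p-\Delta p=\delta_0'h$.

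In each case $\kappa^2$ is a finite sum of products of a function of $x$ and a function of $\omega$, and $\operatorname{Im}\kappa^2>0$ for $\omega>0$. Expanding at infinity shows that Definition 2.1 holds with some $\nu>\beta$. The thermo-viscous model has infinite propagation speed and is not covered.

## 4. The Integrated Photoacoustic Operator

**Definition 4.1.** The *integrated photoacoustic operator* is
$$\mathcal P:L^2(D)\to L^2(\mathbb R\times\partial\Omega),\qquad \mathcal Ph(\omega,\cdot)=(2\pi)^{-1/2}R(\omega)h|_{\partial\Omega}.$$

For homogeneous media this is the operator of [7]. By Lemma 2.2, $\mathcal P^*\mathcal P$ is a norm convergent integral of compact operators, so $\mathcal P$ is compact. Let $s_1\ge s_2\ge\dots$ be its singular values, and let $N(\delta)=\#\{n:s_n>\delta\}$. We write $\Pi_\delta$ for the orthogonal projection of $L^2(\mathbb R^3)$ onto the corresponding $N(\delta)$ singular functions.

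We introduce a large parameter $\lambda$ and set
$$\delta=e^{-\lambda^\beta},\qquad \hbar=\lambda^{-1},\qquad\epsilon=\lambda^{\beta-1}.$$
We also put $K_\lambda(z)=\hbar^2\kappa^2(\lambda z,\cdot)$ and $R_\lambda(z)=(-\hbar^2\Delta-K_\lambda(z))^{-1}$. On a complex neighbourhood of any compact subset of $(0,\infty)$,
$$K_\lambda(z)=c^{-2}z^2+\epsilon\,\big(bz^{1+\beta}+o(1)\big)\quad\text{in }\mathcal W_\nu .\tag{4.1}$$

For $\rho=(x,\xi)\in\mathbb R^{2d}$, the wave packet $\phi_\rho$ and the FBI transform $T$ are
$$\phi_\rho(y)=(\lambda/\pi)^{d/4}e^{i\lambda\xi\cdot(y-x)-\lambda|y-x|^2/2},\qquad Tu(\rho)=(\lambda/2\pi)^{d/2}\langle u,\phi_\rho\rangle .$$
The map $T:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ is an isometry. We have $|T\phi_\rho(\rho')|=(\lambda/2\pi)^{d/2}e^{-\lambda|\rho-\rho'|^2/4}$ and
$$\int|Tu(x,\xi)|^2d\xi=(\lambda/\pi)^{d/2}\int e^{-\lambda|x-y|^2}|u(y)|^2dy .\tag{4.2}$$
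Formula (4.2) also holds in each variable separately, and with position and frequency exchanged.

Let $\lambda=\lambda_j\to\infty$, and let $u=(u_j)$ be a sequence with $\|u_j\|\le e^{C\lambda^\beta}$. We usually omit the index $j$. The *level* of $u$ is
$$\sigma_u(\rho)=\inf_{U}\ \limsup_{j\to\infty}\ \lambda^{-\beta}\log\|Tu\|_{L^2(U)}\in[-\infty,\infty),$$
where $U$ runs over the neighbourhoods of $\rho$. Its properties, the quantisation $\operatorname{Op}$ and the weighted transform $T_G=e^{\lambda^\beta G}T$ are treated in Appendix A.

The worst-case uncertainty of a wave packet coefficient at noise level $\delta$ is
$$E_\delta(\rho)=\sup\{|\langle h,\phi_\rho\rangle|:\ h\in L^2(D),\ \|h\|\le1,\ \|\mathcal Ph\|\le\delta\}.$$
Complex conjugation of $h$ preserves $\|\mathcal Ph\|$. Hence $E_\delta(x,-\xi)=E_\delta(x,\xi)$.

**Lemma 4.2.** *If $\rho\in D\times\mathbb R^3$ and $E_\delta(\rho)\to0$, then $\|\Pi_\delta\phi_\rho\|\to1$. If $E_\delta\to0$ almost everywhere on a measurable set $S\subset D\times\mathbb R^3$, then*
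$$\liminf_{\delta\to0}\lambda^{-3}N(\delta)\ge(2\pi)^{-3}|S| .$$

*Proof.* The function $h=(1_D-\Pi_\delta)\phi_\rho$ is admissible in the definition of $E_\delta$. So $\|h\|^2=\langle h,\phi_\rho\rangle\to0$. Since $\|1_D\phi_\rho\|\to1$, the first claim follows. For the second, apply Fatou's lemma to
$$N(\delta)=\operatorname{tr}\Pi_\delta=(\lambda/2\pi)^3\int\|\Pi_\delta\phi_\rho\|^2d\rho .\qquad□$$

## 5. Singular Values of the Integrated Photoacoustic Operator

### 5.1. Gevrey Media: The Upper Bound

In Sections 5.1 and 5.2 we assume $\nu>\beta$. We write $\langle\xi\rangle^2=1+|\xi|^2$. The function $\langle\xi\rangle^{-2}$ lies in $\mathcal W_\nu$, being the Fourier transform of $e^{-|y|}/(4\pi|y|)$.

**Lemma 5.1.** *Let $\omega_j/\lambda_j\to\tau\in\mathbb R$. Suppose that $\|w_j\|_{H^1(\mathbb R^3)}\le\lambda_j^C$ and $(\Delta+\kappa^2(\omega_j,\cdot))w_j=0$ in $\Omega$. Then $\sigma_w\le-L$ on $\Omega\times\mathbb R^3$. Moreover, there is an $R$ such that, for every compact $Q\subset\Omega$,*
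$$\lambda^{-\beta}\log\|Tw\|_{L^2(Q\times\{|\xi|\ge R\})}\to-\infty .$$

*Proof.* The symbols $q=\langle\xi\rangle^{-2}(|\xi|^2-K_\lambda(\omega_j/\lambda_j))$ are admissible in the sense of Appendix A, with
$$q_0=\frac{|\xi|^2-\tau^2/c^2}{\langle\xi\rangle^2},\qquad\operatorname{Im}q_1=-\operatorname{sgn}(\tau)\frac{2\alpha|\tau|^{1+\beta}}{c\,\langle\xi\rangle^2}.\tag{5.1}$$
We have $\operatorname{Op}(q)w=(1-\hbar^2\Delta)^{-1}f$, where $f$ is polynomially bounded in $H^{-1}$ and vanishes in $\Omega$. The kernel of $(1-\hbar^2\Delta)^{-1}$ is $\lambda^2e^{-\lambda|x|}/(4\pi|x|)$. So $\operatorname{Op}(q)w=O(e^{-\lambda/C})$ on compact subsets of $\Omega$.

By Proposition A.3, $\sigma_w=-\infty$ over $\Omega$ unless $c|\xi|=|\tau|$. Also $\sigma_w\le0$ everywhere. This proves the first claim for $\tau=0$.

For $\tau\ne0$, the Hamilton curves in $\{q_0=0\}$ project to rays, traversed with Euclidean speed $2|\tau|/(c\langle\xi\rangle^2)$. By (5.1) and Proposition A.3, $\sigma_w$ increases at the rate $|\tau|^\beta\alpha$ per unit length in the direction $-\operatorname{sgn}(\tau)\xi$, as long as the ray remains in $\Omega$. Since $\sigma_w\le0$, we get $\sigma_w\le-L$.

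For the last claim, choose $R$ such that $q_0\ge\frac12$ for $|\xi|\ge R-1$. Given $M>0$, take a weight $G\ge0$ which equals $M$ on $Q\times\{|\xi|\ge R\}$ and is supported in $Q'\times\{|\xi|\ge R-1\}$, with $Q'\subset\Omega$ compact. For $v=T_Gw$, estimate (A.1) gives
$$\|v\|\le\|w\|+2\|q_0v\|\le\|w\|+2\|T_G\operatorname{Op}(q)w\|+o(1)\|v\| .$$
The first two terms on the right are polynomially bounded, hence so is $\|v\|$. As $M$ is arbitrary, the claim follows. □

**Proposition 5.2.** *Let $F$ be a compact neighbourhood of $\{x\in\overline D,\ L\le1\}$. There is an $\eta>0$ such that, for large $\lambda$ and all $h\in L^2(D)$,*
$$\|\mathcal Ph\|\le\lambda^C\|Th\|_{L^2(F)}+e^{-(1+\eta)\lambda^\beta}\|h\| .$$

*Proof.* By lower semicontinuity and compactness, there are a compact neighbourhood $Q\subset\Omega$ of $\overline D$ and an $\eta>0$ such that $L\ge1+3\eta$ on $F'=(Q\times\mathbb R^3)\setminus\operatorname{int}F$. By Lemma 2.2(2), the frequencies $|\omega|\ge M\lambda$ contribute at most $e^{-(1+2\eta)\lambda^\beta}\|h\|$ if $M$ is large.

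Let $0<|\omega|\le M\lambda$ and $\|g\|_{L^2(\partial\Omega)}\le1$. Put $w=\varphi R(-\omega)(g\,dS)$, where $\varphi\in C_c^\infty$ equals one near $\overline\Omega$. Then $\|w\|_{H^1}\le\lambda^C$, and $w$ solves the homogeneous equation in $\Omega$. For large $\lambda$,
$$\|Tw\|_{L^2(F')}\le e^{-(1+2\eta)\lambda^\beta}$$
uniformly in $\omega$ and $g$. Otherwise, a subsequence of counterexamples along which $\omega/\lambda$ converges would contradict Lemma 5.1.

By (4.2), the norm of $Th$ over $\{x\notin Q\}$ is $O(e^{-\lambda/C})\|h\|$. Therefore
$$|\langle R(\omega)h,g\rangle_{L^2(\partial\Omega)}|=|\langle Th,Tw\rangle|\le\lambda^C\|Th\|_{L^2(F)}+2e^{-(1+2\eta)\lambda^\beta}\|h\| .$$
Take the supremum over $g$, square, and integrate over $\omega$. □

### 5.2. Gevrey Media: The Lower Bound

A single frequency does not separate points on the same ray, so we now work in space-time. Fix $\rho_0=(x_0,\xi_0)$ with $x_0\in D$ and $\xi_0\neq0$, and put $\tau_0=c(x_0)|\xi_0|$. Choose Gevrey cut-offs $\chi,\tilde\chi$ supported in $(\tau_0/2,2\tau_0)$, with $\chi=1$ near $\tau_0$ and $\tilde\chi=1$ near $\operatorname{supp}\chi$. For a sequence $h=h_j\in L^2(D)$ with $\|h\|\le1$, set
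$$u(t,\cdot)=\int e^{-i\lambda\tau t}\chi(\tau)R_\lambda(\tau)h\,d\tau .\tag{5.2}$$
This sequence is polynomially bounded in $L^2(\mathbb R^4)$, so $\sigma_u\le0$. We label phase space points by $(t,\tau,x,\xi)$, the variable dual to $t$ being $-\tau$.

The symbols $q=\tilde\chi(\tau)\langle\xi\rangle^{-2}(|\xi|^2-K_\lambda(\tau))$ are admissible, and
$$\operatorname{Op}(q)u=\hat\chi(\lambda t)\,(1-\hbar^2\Delta)^{-1}h,\qquad\hat\chi(r):=\int e^{-ir\tau}\chi(\tau)\,d\tau=O(e^{-|r|^\nu}).$$
The right side has level $-\infty$ outside $Z=\{t=0,\ x\in\overline D\}$. Lemma A.2, Proposition A.3 and (5.1) therefore give two facts.

* **(E)** Outside $Z$, we have $\sigma_u=-\infty$ unless $\tau\in\operatorname{supp}\chi$ and $\tau=c(x)|\xi|$.
* **(P)** Let $t\mapsto(t,\tau,x(t),\xi(t))$ be a segment avoiding $Z$, where $(x(t),\xi(t))$ solves Hamilton's equations for $c|\xi|$ and $\tau=c|\xi|\in\operatorname{supp}\chi$. Then $\sigma_u+\tau^\beta\int_0^t(\alpha c)(x(t'))\,dt'$ is constant along it.

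Lemma 2.2(3), Plancherel's theorem and Lemma A.2 give a third fact, which holds for media of any regularity.

* **(D)** If $\|\mathcal Ph\|\le\delta$, then $\sigma_u\le-1$ wherever $x\notin\overline\Omega$.

Let $\Gamma(t)$ be the curve as in (P) which starts at $(0,\tau_0,\rho_0)$, and let $\ell(t)=\tau_0^\beta\int_0^t\alpha c\,dt'$ along it.

**Proposition 5.3.** *If $\sigma_u(\Gamma(t_1))<-\ell(t_1)$ for some $t_1>0$, then $\langle h,\phi_{\rho_0}\rangle\to0$.*

*Proof.* Write $\phi=\phi_{\rho_0}$. Passing to a subsequence does not increase $\sigma_u$. So we may assume that $\langle h,\phi\rangle$ converges to some $a_0$, and we must show that $a_0=0$.

*Step 1: Small positive times.* By upper semicontinuity, $\sigma_u\le-\ell(t_1)-3m$ near $\Gamma(t_1)$ for some $m>0$. Apply (P) to the curves near $\Gamma$, and (E) at the remaining points. This yields $t_2>0$ and a compact neighbourhood $U$ of $\rho_0$ such that
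$$\sigma_u(t,\tau,x,\xi)\le-2m\qquad\text{for }0<t\le t_2,\ \tau\in\mathbb R,\ (x,\xi)\in U .\tag{5.3}$$
Fix a weight $G$ on $\mathbb R^6$ with $-2m\le G\le0$, which vanishes near $\rho_0$ and equals $-2m$ outside $U$.

*Step 2: The resolvent below the real axis.* Let $\mathcal N$ be a small convex complex neighbourhood of $[\tau_0/2,2\tau_0]$, and let $C_0$ be large. By (4.1), $\operatorname{Im}K_\lambda(z)\ge(\operatorname{Im}z+\epsilon)/C$ for $z\in\mathcal N$ with $\operatorname{Im}z\ge0$. Similarly, $\operatorname{Im}K_\lambda(z)\le-|\operatorname{Im}z|/C$ if $\operatorname{Im}z\le-C_0\epsilon$. In both regions $R_\lambda(z)$ exists, is holomorphic, and satisfies
$$\|R_\lambda(z)\|\le C/(|\operatorname{Im}z|+\epsilon).\tag{5.4}$$

We claim that, after increasing $C_0$,
$$\|T_GR_\lambda(z)f\|\le C\epsilon^{-1}\|T_Gf\|\qquad\text{for }z=\tau'-iC_0\epsilon,\ \tau'\in\operatorname{supp}\chi .\tag{5.5}$$
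Indeed, the symbols $\langle\xi\rangle^{-2}(|\xi|^2-K_\lambda(z))$ are admissible, uniformly in $\tau'$. Here $q_0$ is as in (5.1) with $\tau'$ in place of $\tau$, and
$$\operatorname{Im}q_1=\langle\xi\rangle^{-2}\big(2C_0\tau'c^{-2}-\tau'^{\,1+\beta}\operatorname{Im}b\big).$$
Since $q_0\ge\frac12$ for large $|\xi|$, we can choose $C_0$, and then $C$, such that $H_{q_0}G+\operatorname{Im}q_1\ge1-Cq_0^2$ everywhere.

Put $v=T_GR_\lambda(z)f$ and $g=T_G(1-\hbar^2\Delta)^{-1}f$. Then (A.1) and (A.2) give
$$\epsilon\|v\|^2\le\|g\|\|v\|+C\epsilon\|q_0v\|^2+o(\epsilon)\|v\|^2,\qquad\|q_0v\|\le\|g\|+o(1)\|v\| .$$
Lemma A.1 also gives $\|g\|\le C\|T_Gf\|$. This proves (5.5).

Having fixed $C_0$, we choose $t_0>0$ with $3t_0<t_2$ and $2C_0t_0<m$.

*Step 3: An identity for the wave at time $t$.* The multiplication operator
$$B(z,\tau)=\frac{K_\lambda(z)-K_\lambda(\tau)}{z-\tau}$$
is holomorphic and uniformly bounded in $\mathcal W_\nu$ for $z,\tau\in\mathcal N$. For $z=\tau'-iC_0\epsilon$ define
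$$W_z(t)=\int e^{-i\lambda\tau t}\chi(\tau)B(z,\tau)R_\lambda(\tau)h\,d\tau,\qquad J(t)=\int\chi(\tau')e^{i\lambda zt}R_\lambda(z)W_z(t)\,d\tau' .$$
The resolvent identity gives
$$J(t)=\iint\chi(\tau')\chi(\tau)\frac{e^{i\lambda t(z-\tau)}}{z-\tau}\big(R_\lambda(z)-R_\lambda(\tau)\big)h\,d\tau\,d\tau' .$$
As $\operatorname{Im}z<0$, the fraction equals $i\int_{-\infty}^{\lambda t}e^{ir(z-\tau)}dr$. Consequently,
$$J(t)=2\pi i\int\chi(\tau)\big(\chi_+(\tau)R_\lambda(\tau-iC_0\epsilon)-\chi_-(\tau)R_\lambda(\tau)\big)h\,d\tau,\tag{5.6}$$
where
$$\chi_\pm(\tau)=\frac1{2\pi}\int_{-\infty}^{\lambda t}e^{\pm ir\tau}e^{C_0\epsilon r}\hat\chi(\pm r)\,dr .$$
For $0\le r\le\lambda t$ we have $\epsilon r\le t^{1-\beta}r^\beta$. Since $\nu>\beta$, dominated convergence shows that $\chi_\pm\to\chi$ in $C^2$, uniformly for $t\in[t_0,2t_0]$.

*Step 4: Smallness of $J$.* On $\mathbb R^4$ we have $W_z=\operatorname{Op}(\tilde\chi B(z,\cdot))u$. Hence $\sigma_{W_z}\le\sigma_u$ for any choice of $z=z_j$, by Lemma A.2. The time frequencies of $W_z$ lie in $\operatorname{supp}\chi$. So (5.3) gives, uniformly in $z$,
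$$\|TW_z\|_{L^2([t_0/2,3t_0]\times\mathbb R\times U)}\le e^{(-2m+o(1))\lambda^\beta}.$$
Use (4.2) in the time variable, together with $G\le0$ on $U$ and $G=-2m$ elsewhere. With $T_G$ now acting in $x$ only, we get
$$\int_{t_0}^{2t_0}\|T_GW_z(t)\|^2dt\le e^{(-4m+o(1))\lambda^\beta}.$$
Since $G$ vanishes near $\rho_0$, we have $|\langle f,\phi\rangle|\le C\|T_Gf\|$ for all $f$. Also $|e^{i\lambda zt}|=e^{C_0t\lambda^\beta}$. By (5.5),
$$\int_{t_0}^{2t_0}|\langle J(t),\phi\rangle|\,dt\le e^{(2C_0t_0-2m+o(1))\lambda^\beta}\to0 .\tag{5.7}$$

*Step 5: The limit of $J$.* Put $F_\lambda(z)=\langle R_\lambda(z)h,\phi\rangle$ and $p_0(z)=(\tau_0^2-z^2)/c(x_0)^2$. For fixed non-real $z\in\mathcal N$,
$$(-\hbar^2\Delta-K_\lambda(z))^*\phi=\overline{p_0(z)}\,\phi+o(1)\quad\text{in }L^2 .$$
Pairing with $R_\lambda(z)h$ and using (5.4) gives $F_\lambda(z)\to a_0/p_0(z)$. By (5.4) again, the convergence is locally uniform off the real axis.

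For $\psi\in C_c^2$ and $F$ holomorphic between the real axis and the line $\operatorname{Im}z=r$, integration by parts gives
$$\int\psi F\,d\tau=\int(\psi+ir\psi')F(\tau+ir)\,d\tau-\int_0^r\!\!\int y\,\psi''(\tau)F(\tau+iy)\,d\tau\,dy .$$
Apply this with a fixed small $r>0$ to $F_\lambda$, and with $-r$ to $F_\lambda(\cdot-iC_0\epsilon)$. The bound (5.4) allows dominated convergence. From (5.6) we obtain
$$\langle J(t),\phi\rangle\to2\pi i\,a_0\int\chi^2\Big(\frac1{p_0(\tau-i0)}-\frac1{p_0(\tau+i0)}\Big)d\tau=\frac{2\pi^2c(x_0)^2}{\tau_0}\,a_0,$$
uniformly for $t\in[t_0,2t_0]$. By (5.7), $a_0=0$. □

**Theorem 5.4.** *Let $\kappa^2$ be a medium of exponent $\beta$ and regularity $\nu>\beta$. Then*
$$N(\delta)\sim\frac{I}{24\pi^3}\Big(\log\frac1\delta\Big)^{3/\beta}\qquad\text{as }\delta\to0,$$
*which is equivalent to (1.1). Moreover, let $\rho=(x,\xi)$ with $x\in D$ and $\xi\ne0$.*

1. *If $L^\circ(\rho)<1$, then $E_\delta(\rho)\to0$ and $\|\Pi_\delta\phi_\rho\|\to1$.*
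2. *If $L(\rho)>1$, then $E_\delta(\rho)\to1$ and $\|\Pi_\delta\phi_\rho\|\to0$.*

*Almost every $\rho\in D\times\mathbb R^3$ falls under one of these two cases.*

*Proof.* The last sentence follows from Lemma 2.3.

Let $L^\circ(\rho)<1$. By the symmetry of $E_\delta$, we may assume that the ray in direction $\xi$ attains the minimum defining $L^\circ$. Then some point $\Gamma(t_1)$ lies over $\mathbb R^3\setminus\overline\Omega$ and has $\ell(t_1)<1$. For any sequence with $\|h\|\le1$ and $\|\mathcal Ph\|\le\delta$, property (D) and Proposition 5.3 give $\langle h,\phi_\rho\rangle\to0$. So $E_\delta(\rho)\to0$. Lemmas 4.2 and 2.3 now give (1) and
$$\liminf\lambda^{-3}N(\delta)\ge(2\pi)^{-3}I/3 .$$

Conversely, choose $F$ in Proposition 5.2 with $|F|$ close to $I/3$. On the subspace provided by Lemma B.1, we have $\|\mathcal Ph\|\le\delta\|h\|$ for all $h\in L^2(D)$ once $\lambda$ is large. The min-max principle gives $\limsup\lambda^{-3}N(\delta)\le(2\pi)^{-3}I/3$.

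Finally, let $L(\rho)>1$. Choose $F$ with $\rho\notin F$, and put $h=1_D\phi_\rho$. Then $\|Th\|_{L^2(F)}=O(e^{-\lambda/C})$, so $\|\mathcal Ph\|=o(\delta)$. Since $\langle h,\phi_\rho\rangle\to1$ and $\delta\|\Pi_\delta h\|\le\|\mathcal Ph\|$, we obtain (2). □

*Remark.* The theorem also holds, with the same constant, for the non-integrated operator $h\mapsto\check p|_{\mathbb R\times\partial\Omega}$. The upper bound absorbs the factor $\omega$, and the lower bound only uses frequencies $|\omega|\ge1$.

### 5.3. Smooth Media Beyond the Gevrey Threshold

Let $0<\nu<\beta$, and choose $\gamma>0$ with $\nu<\gamma/(\gamma+1)<\beta$. Put
$$V(y)=e^{-y^{-\gamma}-y}\quad(y>0),\qquad V(y)=0\quad(y\le0).$$
Rotating the half-line of integration by a small angle shows that $|\hat V(k)|\le C\exp(-|k|^{\gamma/(\gamma+1)}/C)$. Hence $V(-x_3)\in\mathcal W_\nu(\mathbb R^3)$. For $\mu\ge0$ we define
$$\kappa_\mu^2(\omega,x)=\big(\omega+i(-i\omega)^\beta\big)^2+\mu V(-x_3)\,\omega^2 .$$
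This is a medium of exponent $\beta$ and regularity $\nu$, with $c^{-2}=1+\mu V(-x_3)$. It satisfies the first alternative of condition 3. We write $N_\mu$ and $I_\mu$ for its counting function and its ray integral.

**Theorem 5.5.** *There are balls $\Omega$ and $D$ and a number $\eta>0$ such that, for all sufficiently small $\mu>0$,*
$$\liminf_{\delta\to0}\frac{N_\mu(\delta)}{(\log(1/\delta))^{3/\beta}}\ge\frac{I_\mu+\eta}{24\pi^3}.$$
*Thus Theorem 5.4 fails for every regularity $\nu<\beta$.*

*Proof.* Let $\Omega$ be the unit ball centred at $-e_3/2$. Let $\mathcal J$ denote the reflection in the plane $x_3=0$, acting on points, covectors and functions. Consider the lens
$$\tilde\Omega=\{x:(x_1,x_2,|x_3|)\in\Omega\}=\Omega\cap\mathcal J\Omega .$$
Define $\tilde A$, $\tilde L$ and $\tilde I$ for the homogeneous medium $\kappa_0^2$ and the domain $\tilde\Omega$. Since $\tilde\Omega\subset\Omega$, the function $\tilde A$ is at most the corresponding function $A_0$ for $\Omega$.

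Take $x_*=(\frac12,0,0)$ and $\theta_*=(1,0,-1)/\sqrt2$. The distance from $x_*$ to $\partial\Omega$ is $1/\sqrt2$ in both directions $\pm\theta_*$. The distance to $\partial\tilde\Omega$ in direction $\theta_*$ is only $1-1/\sqrt2$. By continuity, $\tilde I>I_0$ if $D$ is a small ball near $x_*$ with $\overline D\subset\{x_3>0\}$.

Fix $\theta_0,\eta>0$ such that the directions with $|\theta_3|>\theta_0$ contribute more than $I_0+2\eta$ to $\tilde I$. As $\mu\to0$, the rays converge to straight lines, so $\liminf A_\mu\ge A_0$. Fatou's lemma gives $\limsup I_\mu\le I_0$. By Lemma 4.2, it therefore suffices to prove, for small $\mu$, that $E_\delta(\rho_0)\to0$ whenever
$$x_0\in D,\qquad|\xi_{0,3}|>\theta_0|\xi_0|,\qquad\tilde L(\rho_0)<1 .$$

Take a sequence with $\|h\|\le1$ and $\|\mathcal Ph\|\le\delta$ for the medium $\kappa_\mu^2$. Let $u$ and $u^0$ be given by (5.2) for $\kappa_\mu^2$ and $\kappa_0^2$, respectively. We apply Appendix A only to the homogeneous medium and to Fourier multipliers. For these we may use any regularity index greater than $\beta$, and we choose the cut-offs accordingly.

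Take the Fourier transform in $(t,x_1,x_2)$, with scaled dual variables $(\tau,\xi')$. Below $D$, the transform of $u^0$ is a multiple of $e^{-ikx_3}$, where
$$k^2=\kappa_0^2(\lambda\tau)-\lambda^2\xi'\cdot\xi',\qquad\operatorname{Im}k>0 .$$
In $x_3>0$, the transform of $u-u^0$ is a multiple of $e^{ikx_3}$. The ratio of the two coefficients is the reflection coefficient $r_\lambda(\tau,\xi')$ of Lemma C.1. So, for a Gevrey cut-off $\psi(\tau,\xi')$ with small support which equals one near $(\tau_0,\xi_0')$,
$$\operatorname{Op}(\psi)u=\operatorname{Op}(\psi)u^0+\operatorname{Op}(\psi r_\lambda)\mathcal Ju^0\qquad\text{in }x_3>0 .\tag{5.8}$$
By Lemma C.1, both $\psi r_\lambda$ and $\psi/r_\lambda$ have symbol norm $e^{o(\lambda^\beta)}$. By Lemma A.2, the multiplier $\operatorname{Op}(\psi r_\lambda)$ therefore preserves levels near points where $(\tau,\xi')=(\tau_0,\xi_0')$. So does $\operatorname{Op}(\psi)$.

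Let $\Gamma$ be the straight ray from $\rho_0$. Replacing $\xi_0$ by $-\xi_0$ if necessary, we find $t_1>0$ with $\ell(t_1)<1$ such that $\Gamma(t_1)$ lies over a point outside the closure of $\tilde\Omega$ with $x_3\ne0$. Let $\Gamma_1$ be whichever of $\Gamma(t_1)$ and $\mathcal J\Gamma(t_1)$ has $x_3>0$. It lies over the exterior of $\Omega$, so $\sigma_u(\Gamma_1)\le-1$ by (D).

At $\Gamma_1$, the two terms on the right of (5.8) have the levels $\sigma_{u^0}(\Gamma(t_1))$ and $\sigma_{u^0}(\mathcal J\Gamma(t_1))$, in some order. The ray $\mathcal J\Gamma$ never meets $Z$, because $\mathcal Jx_0\notin\overline D$. Following it to $t\to-\infty$ and using (P) with $\sigma_{u^0}\le0$, we get $\sigma_{u^0}(\mathcal J\Gamma(t_1))=-\infty$. Hence
$$\sigma_{u^0}(\Gamma(t_1))\le-1<-\ell(t_1).$$
Proposition 5.3 for the homogeneous medium gives $\langle h,\phi_{\rho_0}\rangle\to0$. □

## Appendix A. Weighted Estimates for the FBI Transform

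Here $\nu>\beta$. For $a(x,\xi)=\int e^{i(k\cdot x+l\cdot\xi)}d\mathsf m(k,l)\in\mathcal W_\nu(\mathbb R^{2d})$, put
$$\operatorname{Op}(a)u(y)=\int e^{ik\cdot(y+\hbar l)}u(y+\hbar l)\,d\mathsf m(k,l),\qquad H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi .$$
In particular, $\operatorname{Op}(a_1(x)a_2(\xi))=a_2(-i\hbar\nabla)\,a_1$. A *weight* is a smooth real function $G$ on $\mathbb R^{2d}$ which is bounded together with its first two derivatives.

**Lemma A.1.** *Let $G$ be a weight, $u\in L^2(\mathbb R^d)$ and $v=T_Gu$. Uniformly in $a$ and $u$,*
$$\|T_G\operatorname{Op}(a)u-av\|\le o(1)\|a\|_\nu\|v\| .$$
*If $a$ is real, then also*
$$\big|\operatorname{Im}\langle T_G\operatorname{Op}(a)u,v\rangle-\epsilon\langle(H_aG)v,v\rangle\big|\le o(\epsilon)\|a\|_\nu\|v\|^2 .$$

*Proof.* Put $X=-i\hbar\nabla_x-\xi$ and $Y=-i\hbar\nabla_\xi$. Differentiating under the integral gives $(X-iY)Tu=0$, so $\|(X-iY)v\|\le C\epsilon\|v\|$. Since $[X_j,Y_j]=-i\hbar$,
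$$\|X_jv\|^2+\|Y_jv\|^2=\|(X_j-iY_j)v\|^2+\hbar\|v\|^2\le C\varrho\|v\|^2,\qquad\varrho:=\epsilon^2+\hbar=o(\epsilon).$$

Fix $\zeta=(k,l)$, and let $f=e^{i(k\cdot x+l\cdot\xi)}$ and $S=l\cdot X-k\cdot Y$. The operator $S$ is self-adjoint and commutes with $f$. A direct calculation gives $T\operatorname{Op}(f)u=e^{ik\cdot(x+\hbar l)}Tu(x+\hbar l,\xi-\hbar k)$. Thus
$$T_G\operatorname{Op}(f)u=f\,\mathcal E\,e^{iS}v,\qquad\mathcal E=\exp\Big(\tfrac i2\hbar k\cdot l+\lambda^\beta\big(G(x,\xi)-G(x+\hbar l,\xi-\hbar k)\big)\Big).$$
We have $\log|\mathcal E|\le C\min\{\epsilon|\zeta|,\lambda^\beta\}\le C|\zeta|^\beta$. In the following estimates, the implied constants are at most $C(1+|\zeta|)^3e^{C|\zeta|^\beta}\le C'e^{|\zeta|^\nu}$.

Taylor's formula gives
$$\mathcal E=1+\epsilon(k\cdot\partial_\xi G-l\cdot\partial_xG)+O(\varrho).$$
The spectral theorem gives $\|(e^{iS}-1)v\|\le\|Sv\|=O(\varrho^{1/2})\|v\|$. Integrating against $\mathsf m$ proves the first claim.

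Because $S$ commutes with $f$, we also have $|\langle f(e^{iS}-1-iS)v,v\rangle|\le\frac12\|Sv\|^2=O(\varrho)\|v\|^2$. Integrating the resulting expansion against $\mathsf m$, we obtain
$$\langle T_G\operatorname{Op}(a)u,v\rangle=\big\langle(a+\partial_\xi a\cdot X-\partial_xa\cdot Y+i\epsilon H_aG)v,v\big\rangle+O(\varrho+\epsilon\varrho^{1/2})\|a\|_\nu\|v\|^2 .$$
For real $a$, the operator $\partial_\xi a\cdot X-\partial_xa\cdot Y=-i\hbar H_a-\xi\cdot\partial_\xi a$ is symmetric, since $H_a$ is divergence free. Taking imaginary parts proves the second claim. □

We call a sequence of symbols *admissible* if $q=q_0^{(j)}+\epsilon q_1^{(j)}$, where $q_0^{(j)}$ is real and $q_0^{(j)}\to q_0$, $q_1^{(j)}\to q_1$ in $\mathcal W_\nu$. For such symbols and $v=T_Gu$, Lemma A.1 gives
$$\|T_G\operatorname{Op}(q)u-q_0v\|=o(1)\|v\|,\tag{A.1}$$
$$\operatorname{Im}\langle T_G\operatorname{Op}(q)u,v\rangle=\epsilon\big\langle(H_{q_0}G+\operatorname{Im}q_1)v,v\big\rangle+o(\epsilon)\|v\|^2 .\tag{A.2}$$

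**Lemma A.2.**

1. *The level $\sigma_u$ is upper semicontinuous, and $\sigma_{u+u'}\le\max\{\sigma_u,\sigma_{u'}\}$. For compact $F$, we have $\limsup\lambda^{-\beta}\log\|Tu\|_{L^2(F)}\le\max_F\sigma_u$.*
2. *If $\|u\|_{L^2(O)}\le e^{(m+o(1))\lambda^\beta}$ for an open set $O\subset\mathbb R^d$, then $\sigma_u\le m$ over $O$. The analogous statement holds for sets of scaled frequencies.*
3. *If $\|a_j\|_\nu\le e^{o(\lambda^\beta)}$, then $\sigma_{\operatorname{Op}(a)u}\le\sigma_u$.*

*Proof.* Part (1) follows from the definition and a finite covering, and part (2) follows from (4.2). For (3), Lemma A.1 gives $\|T_G\operatorname{Op}(a)u\|\le C\|a\|_\nu\|T_Gu\|$. Take $G\le0$ which vanishes near the given point and equals an arbitrarily negative constant outside an arbitrarily small neighbourhood. □

**Proposition A.3.** *Let $q$ be admissible, and let $\sigma_{\operatorname{Op}(q)u}=-\infty$ on an open set $U$. Then $\sigma_u=-\infty$ on $U\cap\{q_0\ne0\}$. Along every non-constant integral curve $\rho(s)$ of $H_{q_0}$ in $U$, the quantity*
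$$\sigma_u(\rho(s))-\int_0^s\operatorname{Im}q_1(\rho(s'))\,ds'$$
*is constant, possibly equal to $-\infty$.*

*Proof.* We first prove a maximum principle. If $G$ is smooth and $\sigma_u+G$ has a finite local maximum $m$ at $\rho_*\in U$, then
$$q_0(\rho_*)=0,\qquad(H_{q_0}G+\operatorname{Im}q_1)(\rho_*)=0 .\tag{A.3}$$

Subtract $|\rho-\rho_*|^2$ from $G$, and patch the result to a very negative constant outside a small ball in $U$. We obtain a weight for which the maximum is strict and global. Put $v=T_Gu$. Along a subsequence, $\|v\|\ge e^{(m-o(1))\lambda^\beta}$.

By Lemma A.2(1), the norm of $v$ outside any neighbourhood of $\rho_*$ is at most $e^{m'\lambda^\beta}$ for some $m'<m$. The same bound holds for $\|T_G\operatorname{Op}(q)u\|$. So $|v|^2/\|v\|^2$ tends to the point mass at $\rho_*$, and $\|T_G\operatorname{Op}(q)u\|=o(\epsilon)\|v\|$. Now (A.1) and (A.2) give (A.3).

Suppose that $\sigma_u(\rho_0)>-\infty$ and $q_0(\rho_0)\ne0$ for some $\rho_0\in U$. For large $M$, the function $\sigma_u-M|\rho-\rho_0|^2$ has a finite local maximum close to $\rho_0$. This contradicts (A.3).

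For the second claim, use local coordinates $(s,y)$ in which $H_{q_0}=\partial_s$, and put $\tilde\sigma=\sigma_u-\int_0^s\operatorname{Im}q_1$. By (A.3), $\partial_sg=0$ at every finite local maximum of $\tilde\sigma+g$ with $g$ smooth.

Suppose that $\tilde\sigma(s_0,0)>\tilde\sigma(s_1,0)$. Reversing $s$ if necessary, let $s_0<s_1$. On a small cylinder $[s_0-r,s_1]\times\{|y|\le r\}$, take $g=g_0(s)-M|y|^2$. We choose $g_0$ with $g_0'>0$ and $g_0(s_0)=0$, such that $g_0(s_1)<\tilde\sigma(s_0,0)-\tilde\sigma(s_1,0)$ and $g_0(s_0-r)$ is very negative. For large $M$, upper semicontinuity shows that $\tilde\sigma+g<\tilde\sigma(s_0,0)$ on the boundary of the cylinder. The maximum is therefore finite and attained in the interior, contradicting $g_0'>0$. □

## Appendix B. Counting Wave Packets in a Compact Set

**Lemma B.1.** *Let $F\subset\mathbb R^6$ be compact and $\eta>0$. For large $\lambda$, there is a subspace of $L^2(\mathbb R^3)$ of codimension at most $(\lambda/2\pi)^3(|F|+\eta)$ on which $\|Th\|_{L^2(F)}\le e^{-\lambda/C}\|h\|$.*

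*Proof.* We can cover $F$ by finitely many balls whose total volume is arbitrarily close to $|F|$. It thus suffices to treat a ball of radius $r$, for which we use the calculation of [5].

Let $z=x-i\xi$, measured from the centre of the ball. Then $|Th|=e^{-\lambda|z|^2/4}|f(z)|$, where $f$ is entire and depends linearly on $h$. The homogeneous Taylor components of $f$ are orthogonal on all concentric balls. The component of degree $n$ has the fraction
$$\frac1{(n+2)!}\int_0^{\lambda r^2/2}s^{n+2}e^{-s}\,ds$$
of its squared weighted norm in our ball. For $n\ge(1+\eta')\lambda r^2/2$ with $\eta'>0$ fixed, this is at most $e^{-\lambda/C}$.

Requiring all Taylor coefficients of lower degree to vanish imposes $((1+\eta')^3+o(1))\lambda^3r^6/48$ conditions. Since the ball has volume $\pi^3r^6/6$, the claim follows for small $\eta'$. □

## Appendix C. Estimating the Reflection Coefficient

We use the notation of Section 5.3, with $\omega=\lambda\tau$ and $y=-x_3$. The reflection coefficient $r_\lambda(\tau,\xi')$ is defined as follows. The solution of
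$$f''+k(y)^2f=0,\qquad k(y)^2=k^2+\mu\omega^2V(y),$$
which decays at $+\infty$ is proportional to $e^{iky}+r_\lambda e^{-iky}$ for $y\le0$.

**Lemma C.1.** *Let $\theta_0>0$, and let $\mu>0$ be sufficiently small, depending only on $\theta_0$ and $\gamma$. Suppose that $\tau_0=|\xi_0|$ and $|\xi_{0,3}|>\theta_0\tau_0$. Then, for large $\lambda$, the function $r_\lambda$ extends holomorphically to a fixed complex neighbourhood of $(\tau_0,\xi_0')$. On this neighbourhood, $\log|r_\lambda|=O(\lambda^{\gamma/(\gamma+1)})$.*

*Proof.* Put $\vartheta_0=\frac{\pi}{2(\gamma+1)}$, and fix $\vartheta_1$ with $\vartheta_0<\vartheta_1<\min\{\frac\pi2,\frac\pi{2\gamma}\}$. In the sector $0\le\arg y\le\vartheta_1$, the function $V$ is holomorphic and satisfies $|V|\le1$ and $|V'|\le Ce^{-|y|/C}$. Consequently, $|\operatorname{Im}V(y)|\le C\arg y$.

For $(\tau,\xi')$ in a small complex neighbourhood, $|k|\asymp\lambda$, the argument of $k$ is small, and $|\omega/k|\le2/\theta_0$. So $k(y)=k(1+O(\mu))$. It follows that
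$$\operatorname{Im}(k(y)e^{i\vartheta})\ge0\qquad\text{on the ray }\arg y=\vartheta\tag{C.1}$$
for $\vartheta\in[\vartheta_0/2,\vartheta_1]$. For real $(\tau,\xi')$, we have $\operatorname{Im}k^2>0$ and hence $\arg k(y)\ge-C\mu\vartheta$. In that case (C.1) holds for all $\vartheta\in[0,\vartheta_1]$.

As in Bremmer's method [2], the substitution $f'/f=ik(y)\frac{1-r(y)}{1+r(y)}$ leads to the Riccati equation $r'=\frac{k'(y)}{2k(y)}(1-r^2)-2ik(y)r$. We solve it in the form
$$r(y)=-\int_y^\infty\frac{k'(y')}{2k(y')}\big(1-r(y')^2\big)\exp\Big(2i\int_y^{y'}k(y'')\,dy''\Big)dy',\tag{C.2}$$
integrating along the ray through $y$. On rays satisfying (C.1), the exponential has modulus at most one, and $\int|k'(y)/k(y)|\,|dy|\le C\mu$. So Picard iteration converges uniformly, with $|r|\le C\mu$ and $r(\infty)=0$.

By Cauchy's theorem, the iterates are holomorphic inside the sector of these rays, and their values at $y=0$ do not depend on the ray. They are also holomorphic in $(\tau,\xi')$. For real parameters, the ray $\vartheta=0$ gives the decaying solution $f$. Thus $r(0)$ is the desired extension of $r_\lambda$.

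Put $y_0=(i\gamma/2k)^{1/(\gamma+1)}$ and $\zeta=y_0^{-\gamma}$. Then $\arg y_0$ is close to $\vartheta_0$, and
$$2iky_0=-\gamma\zeta,\qquad|\zeta|\asymp\lambda^{\gamma/(\gamma+1)},\qquad|\arg\zeta|\le\gamma\vartheta_1<\pi/2 .$$
Evaluate (C.2) at $0$ along the ray $y'=y_0s$, and fix a large $s_*$. For $s\ge s_*$, the exponential is $O(e^{-s|\zeta|/C})$. For $s\le s_*$, we have $|V|\le e^{-|\zeta|/(Cs_*^\gamma)}$, so the exponential equals $e^{-\gamma\zeta s}(1+o(1))$. Since $k'(y)/2k(y)=\mu\omega^2V'(y)/4k(y)^2$, we obtain
$$r_\lambda=-\frac{\gamma\mu\omega^2\zeta}{4k^2}\int_0^{s_*}s^{-\gamma-1}e^{-\zeta(s^{-\gamma}+\gamma s)}\big(1+O(\mu)+o(1)\big)\,ds+O(e^{-s_*|\zeta|/C}).$$

The function $s^{-\gamma}+\gamma s$ has its unique minimum $\gamma+1$ at $s=1$, and this minimum is non-degenerate. Omit for a moment the factor $1+O(\mu)+o(1)$. By Laplace's method, the modulus of the integral and the integral of the modulus are then both comparable to $|\zeta|^{-1/2}|e^{-(\gamma+1)\zeta}|$, with constants depending only on $\gamma$. For small $\mu$ and large $s_*$, the error terms are therefore absorbed. We conclude that $|r_\lambda|\asymp|\zeta|^{1/2}|e^{-(\gamma+1)\zeta}|$. □
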